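\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption*}{Standing Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\title{$\BS(m,n)$ does not embed in $2V$ unless $|m|=|n|$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study embeddings into the Brin--Thompson group $2V$. We show that the Baumslag--Solitar group $\BS(m,n)$ embeds in $2V$ if and only if $|m|=|n|$, and that every finitely generated solvable subgroup of $2V$ of finite rank is virtually abelian. We also prove a quadratic isoperimetric inequality for finitely presented subgroups of $2V$ that satisfy a freeness condition. The proofs use an action of $2V$ on products of two trees, in which every closed path that stays bounded in one factor can be triangulated by short chords.
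\end{abstract}

\maketitle

\section{Introduction}

A recurring problem about Thompson's group $V$ and Brin's higher-dimensional groups $2V,3V,\dots$ (\cite{Brin}) is to decide which groups embed in them. The Baumslag--Solitar groups
\[
\BS(m,n)=\langle a,t\mid a^nt=ta^m\rangle,\qquad m,n\in\Z\setminus\{0\},
\]
are a standard test case, and for $V$ the answer is known. Higman \cite{Higman} showed that an element of infinite order in $V$ has roots of only finitely many orders, and R\"over \cite{Rover} used this to exclude $\BS(m,n)$ when $m$ properly divides $n$. Bleak, Matucci and Neunh\"offer \cite{BMN} proved that $\BS(m,n)$ embeds in $V$ exactly when $|m|=|n|$. The negative half of their theorem also follows from the fact that cyclic subgroups of $V$ are undistorted (\cite{Centralizers}; see the survey \cite{BCR}).

Both obstructions disappear in $2V$. Callard and Salo \cite{CallardSalo} found distorted cyclic subgroups of $2V$, and Kojima and Sheng \cite{KojimaSheng} showed that $2V$ contains $\Q$. (An earlier preprint \cite{Sheng} had announced that some Baumslag--Solitar groups are excluded from the Brin--Thompson groups by obstructions like those for $V$. We make no use of it.) The group $2V$ also contains every finitely generated right-angled Artin group \cite{Salo}. One geometric obstruction does survive. The orbit graphs of subgroups of $2V$ have asymptotic dimension at most $2$. Matte Bon \cite{MatteBon} used this to show that $3V$ does not embed in $2V$, and Le Boudec and Matte Bon \cite{LBMB} used it to restrict the polycyclic subgroups of the Brin--Thompson groups. But $\BS(m,n)$ itself has asymptotic dimension $2$, so none of these arguments decides whether even $\BS(1,2)$ embeds in $2V$.

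Our main result settles the question for all $m$ and $n$. We show that if $a\in 2V$ has infinite order and $a^m$ is conjugate to $a^n$, then $|m|=|n|$ (Theorem~\ref{thm:main}). So $V$ and $2V$ contain the same Baumslag--Solitar groups. We do not need $\langle a,t\rangle$ to be a faithful copy of $\BS(m,n)$, and so we also exclude groups such as $\Z[1/6]\rtimes_{3/2}\Z$, which is not finitely presented. Combining this with the dimension obstruction, we show that an element of $2V$ commensurating a finitely generated free abelian subgroup acts on it with finite order (Theorem~\ref{thm:commensurated}). It follows that finitely generated solvable subgroups of $2V$ of finite rank are virtually abelian (Corollary~\ref{cor:solvable}).

The new obstruction is isoperimetric. An element of $2V$ rewrites the tops of two stacks. While the height of one stack stays in a bounded range, it behaves like a pushdown automaton, and closed paths can be triangulated by short chords. This is the triangulation property of Muller and Schupp \cite{MullerSchupp}; for subgroups of $V$, the tree-like geometry of orbits is studied in \cite{HSZ,BDPR}. We turn the property into a maximum principle: in each of the two trees that record the stacks, a filling of a closed path has no need to stray far from its boundary. A closed path of length $k$ can therefore enclose only about $k^2$ points, whereas the Baumslag--Solitar relation produces closed paths that enclose exponentially many. In Section~\ref{sec:dehn} the same principle gives a quadratic bound on Dehn functions. Our arguments depend on there being only two stacks, and they say nothing about $3V$.

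\section{Preliminaries on $2V$ and products of two trees}\label{sec:prelim}

In this section we recall the definition of $2V$, lift its action to pairs of vertices in a forest, and establish the triangulation property.

\begin{assumption*}
All groups act on the right.
\end{assumption*}

\subsection{The group $2V$ and an action}

Let $\CC=\{0,1\}^\N$. For finite binary words $u,v,u',v'$, a homeomorphism $g$ of $\CC^2$ has the \emph{rule} $(u,v)\to(u',v')$ if
\[
(u\xi,v\eta)g=(u'\xi,v'\eta)\quad\text{for all }\xi,\eta\in\CC.
\]
The pair $(u,v)$ is the \emph{source} of the rule, and it determines $u'$ and $v'$. The group $2V$ consists of the homeomorphisms $g$ for which there is an $N$ such that every pair of words of length at least $N$ is the source of a rule of $g$.

Let $\TT=\CC\times\Z$. For $w=(\xi,k)\in\TT$ we call $k$ the \emph{level} of $w$. For a finite word $u$ we put $uw=(u\xi,k+|u|)$. The points $uw$, including $w$ itself, are the \emph{descendants} of $w$, and $w$ is their \emph{ancestor}. Joining each $w$ to $0w$ and $1w$ makes $\TT$ a forest whose components are $3$-regular trees. We write $\dist$ for its path metric.

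The group $2V$ acts on $\Omega=\TT\times\TT$ by
\[
(uw_1,vw_2)g=(u'w_1,v'w_2)\quad\text{whenever $g$ has the rule }(u,v)\to(u',v').
\]
This is well defined, because two rules of $g$ that apply at the same point have a common refinement. We denote the coordinate projections by $\pi_1,\pi_2\colon\Omega\to\TT$.

\begin{lemma}\label{lem:compact}
An element $g\in2V$ fixes $y\in\Omega$ if and only if $g$ is the identity near the image of $y$ in $\CC^2$. Consequently, if $E\subseteq2V$ and every point of $\Omega$ is fixed by an element of $E$, then the same is true for a finite subset of $E$.
\end{lemma}

\begin{proof}
Let $(u,v)\to(u',v')$ be a rule of $g$ that applies at $y$. Then $g$ fixes $y$ if and only if $u'=u$ and $v'=v$. This gives the first statement, and the second follows from the compactness of $\CC^2$.
\end{proof}

In particular, if every point of $\Omega$ is fixed by some nonzero power of $g$, then $g$ has finite order.

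\subsection{Closed paths in Schreier graphs}\label{subsec:paths}

Fix a finite symmetric set $S\subseteq2V$. Let $d$ be the path metric of the Schreier graph on $\Omega$, in which $y$ is joined to $ys$ for each $s\in S$. There is a constant $K\ge1$ such that
\begin{equation}\label{eq:lip}
\dist(\pi_j(y),\pi_j(y'))\le K\,d(y,y')\qquad(j=1,2).
\end{equation}
An \emph{$r$-path} is a finite sequence of points of $\Omega$ in which consecutive points satisfy $d\le r$. A \emph{closed} $r$-path is a cyclic sequence with this property.

\begin{lemma}\label{lem:shortcut}
For all $r,D$ there is a constant $c$ with the following property. Let $y_0,\dots,y_l$ be an $r$-path and let $w_1,w_2\in\TT$. Suppose that, for $j=1,2$, every $\pi_j(y_i)$ is a descendant of $w_j$, and that $\pi_j(y_0)$ and $\pi_j(y_l)$ are within distance $D$ of $w_j$. Then $d(y_0,y_l)\le c$.
\end{lemma}

\begin{proof}
Choose $N$ so that every pair of words of length at least $N$ is the source of a rule of each element of $\langle S\rangle$ of length at most $r$. Let $w_j'$ be the ancestor of $w_j$ at distance $N$. Then $y_i=(u_iw_1',v_iw_2')$ for words $u_i,v_i$ of length at least $N$. If $y_{i+1}=y_ig_i$ with $g_i$ of length at most $r$, then $g_i$ has a rule with source $(u_i,v_i)$, and this rule must be $(u_i,v_i)\to(u_{i+1},v_{i+1})$. So $g_0\cdots g_{l-1}$ has the rule $(u_0,v_0)\to(u_l,v_l)$. These four words have length at most $N+D$.

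There are only finitely many quadruples of words of length at most $N+D$. For each one that is a rule of some element of $\langle S\rangle$, choose such an element, and let $c$ bound the lengths of the chosen elements. One of them maps $y_0$ to $y_l$.
\end{proof}

The next lemma is a form of the triangulation argument of \cite{MullerSchupp}. Note that the triangulation uses no new vertices.

\begin{lemma}\label{lem:triangulate}
For all $r,D$ there is a constant $c\ge r$ with the following property. Let $\gamma$ be a closed $r$-path such that $\pi_1(\gamma)$ or $\pi_2(\gamma)$ has diameter at most $D$. Then the terms of $\gamma$ can be deleted one at a time in such a way that what remains is always a closed $c$-path. Thus $\gamma$, viewed as a polygon, is triangulated by chords whose endpoints satisfy $d\le c$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $\pi_1(\gamma)$ has diameter at most $D$. Write $\gamma=(y_i)$, let $\ell_i$ be the level of $\pi_2(y_i)$, and delete the terms in order of decreasing $\ell_i$.

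Suppose that $y_i$ and $y_j$ are consecutive at some stage. All the deleted terms between them have level at least $\max\{\ell_i,\ell_j\}$. Each step of $\gamma$ changes the level by at most $Kr$, so $|\ell_i-\ell_j|\le Kr$. Let $w_2$ be the ancestor of $\pi_2(y_i)$ at level $\min\{\ell_i,\ell_j\}-Kr$. A move of length at most $Kr$ that starts at level at least $\min\{\ell_i,\ell_j\}$ cannot leave the set of descendants of $w_2$. So the second coordinates of $y_i,\dots,y_j$ are all descendants of $w_2$, and the first and last are within $2Kr$ of $w_2$.

Let $w_1$ be the ancestor of $\pi_1(y_i)$ at distance $D$. The first coordinates are all descendants of $w_1$, and they are within $2D$ of it. Lemma~\ref{lem:shortcut} now bounds $d(y_i,y_j)$.
\end{proof}

\section{Commensurated abelian subgroups and a height function}\label{sec:height}

Let $A\le2V$ be free abelian of finite rank $\nu$. Suppose that $t\in2V$ \emph{commensurates} $A$, that is, $A\cap t^{-1}At$ has finite index in both $A$ and $t^{-1}At$. Then there is a unique $M\in\GL(A\otimes\Q)$ with $t^{-1}bt=Mb$ for all $b$ in a finite index subgroup of $A$. We use additive notation in $A$ when it is convenient.

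Let $S$ consist of $t$, a basis of $A$, and their inverses. For a word $w$ in $S$, let $e(w)$ be the exponent sum of $t$ in $w$. There is a finite index subgroup $A_w\le A$ such that
\begin{equation}\label{eq:commute}
M^{e(w)}b\in A\quad\text{and}\quad b\,w=w\,(M^{e(w)}b)\qquad\text{for all }b\in A_w.
\end{equation}
We cannot expect $\langle S\rangle$ to have a free orbit, but the following substitute will be enough.

\begin{proposition}\label{prop:height}
Suppose that $M$ has infinite order and that
\begin{enumerate}
\item[$(*)$] some nontrivial $a\in A$ lies in every nonzero subspace of $A\otimes\Q$ that is invariant under a positive power of $M$.
\end{enumerate}
Then there is a point $y\in\Omega$ such that $A$ acts freely on $Y=y\langle S\rangle$, and such that $h(yw)=e(w)$ defines a function $h\colon Y\to\Z$.
\end{proposition}

We call $h$ the \emph{height}. It changes by at most $1$ along each edge. Note that the points $yt^jb$, for $j\in\Z$ and $b\in A$, are pairwise distinct.

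\begin{proof}
We first find a point whose stabiliser in $A$ is trivial. Suppose there is none. By Lemma~\ref{lem:compact} there is a finite set $F$ of nontrivial elements of $A$ such that every point is fixed by an element of $F$. Fix $y\in\Omega$, and let $U\subseteq A\otimes\Q$ be the span of its stabiliser in $A$. For each $k\ge0$ choose $b_k\in F$ fixing $yt^{-k}$. Then $t^{-k}b_kt^k$ fixes $y$, so $M^kb_k\in U$. By van der Waerden's theorem, $b_k$ takes a constant value $b$ on some progression $j,j+r,\dots,j+(\nu-1)r$ with $r\ge1$. The vectors $M^{j+ir}b$, for $0\le i<\nu$, span a nonzero subspace of $U$, which is $M^r$-invariant by the Cayley--Hamilton theorem. So $a\in U$, and a nonzero power of $a$ fixes $y$. Since $y$ was arbitrary, $a$ has finite order, which is absurd.

So let $y_0$ have trivial stabiliser in $A$, and let $w$ be a word with $e(w)\ne0$. Suppose that $w$ fixes both $y_0b$ and $y_0bb'$, where $b\in A$ and $b'\in A_w$. Then \eqref{eq:commute} gives $M^{e(w)}b'=b'$. Since $M^{e(w)}\ne1$, the elements $b$ for which $w$ fixes $y_0b$ lie in finitely many cosets of a subgroup of rank less than $\nu$. Finitely many such cosets cannot cover $A$. Hence no finite collection of words with $e\ne0$ and nontrivial elements of $A$ contains a member fixing each point of $y_0A$.

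By Lemma~\ref{lem:compact} there is therefore a point $y$ that is fixed by no nontrivial element of $A$ and by no word with $e\ne0$. The second property says that $h$ is well defined. If a nontrivial $b\in A$ fixed $yw$, then a suitable power of $wbw^{-1}$ would be a nontrivial element of $A$ fixing $y$. So $A$ acts freely on $Y$.
\end{proof}

\section{$\BS(m,n)$ does not embed in $2V$ unless $|m|=|n|$}\label{sec:main}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
Let $m,n$ be nonzero integers, and let $a,t\in2V$ satisfy $a^nt=ta^m$. If $a$ has infinite order, then $|m|=|n|$.
\end{theorem}

Suppose that the theorem is false. Since $a^{n^2}t^2=t^2a^{m^2}$, after replacing $t$ by $t^2$ or $t^{-2}$ we may assume that $0<m<n$. Put
\[
\lambda=n/m>1,\qquad\rho=m+n+2.
\]
Proposition~\ref{prop:height} applies to $A=\langle a\rangle$, with $M=\lambda^{-1}$. We fix the resulting $y$, $Y$ and $h$, and work in the Schreier graph on $Y$ with edges labelled $a$ and $t$. Let $K$ be as in \eqref{eq:lip}, and let $c$ be the constant of Lemma~\ref{lem:triangulate} for $r=1$ and $D=2K\rho$.

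We give the points of
\[
\Pi=\{yt^ja^p:j,p\in\Z\}
\]
the horizontal coordinate $x(yt^ja^p)=\lambda^jp$. Points of $\Pi$ that are close in $Y$ need not be joined by a short path inside $\Pi$. Our first lemma controls this at small heights.

\begin{lemma}\label{lem:straddle}
There is a constant $C$ with the following property. Let $p\in\Z$, and let $u,u'\in\Pi$ have heights in $[0,c]$. If $d(u,u')\le c$ and $x(u)\le p<x(u')$, then $d(u,ya^p)\le C$.
\end{lemma}

\begin{proof}
Choose $\mu\ge1$ with $a^\mu\in A_w$ for all words $w$ of length at most $c$. Write $u=yt^ja^q$ and $u'=uw$ for such a word $w$. Then $ua^{\pm\mu}w=u'a^{\pm\mu\lambda^{-e(w)}}$, and $u'$ has height $j+e(w)$. So replacing $q$ by $q\pm\mu$ keeps both points in $\Pi$ and changes both horizontal coordinates by $\pm\lambda^j\mu$. Thus $x(u')-x(u)$ depends only on $j$, $w$ and the class of $q$ modulo $\mu$. It is therefore bounded by a constant $C_0$, and so $|\lambda^jq-p|\le C_0$.

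Let $p'$ be a multiple of $n^c$ with $|p-p'|\le n^c$. Then $ya^{p'}t^j=yt^ja^{p'\lambda^{-j}}$ and $|q-p'\lambda^{-j}|\le C_0+n^c$. Hence $C=2n^c+c+C_0$ will do.
\end{proof}

Next we build a short closed path with a large filling. We regard edge paths as integral $1$-chains.

\begin{definition}
For $u\in Y$, the \emph{cell} $\sigma(u)$ is the closed path of length $\rho$ that starts at $u$ and reads $a^nta^{-m}t^{-1}$.

Let $b\in Y$, and let $I$ be a compact interval with integer endpoints. Put $I_0=I$ and, for as long as the sets $Q_j$ are nonempty,
\[
Q_j=\{q\in\Z:[nq,nq+n]\subseteq I_j\},\qquad I_{j+1}=\bigcup_{q\in Q_j}[mq,mq+m].
\]
The \emph{half-disc} $H(b,I)$ is the family of cells $\sigma(bt^ja^{nq})$ with $q\in Q_j$.
\end{definition}

The bottom side of $\sigma(bt^ja^{nq})$ runs from $bt^ja^{nq}$ to $bt^ja^{nq+n}$, and its top side joins $bt^{j+1}a^{mq}$ to $bt^{j+1}a^{mq+m}$. So all vertices of $H(b,I)$ have the form $bt^ja^p$ with $p\in I_j$. We have $I_{j+1}\subseteq\lambda^{-1}I_j$ and $|I_{j+1}|\ge\lambda^{-1}|I_j|-2m$. Hence
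\begin{equation}\label{eq:rows}
I_j\subseteq\lambda^{-j}I\quad\text{and}\quad|I_j|\ge\lambda^{-j}|I|-\kappa,\qquad\text{where }\kappa=\frac{2m}{1-\lambda^{-1}}.
\end{equation}
In particular there are $O(\log|I|)$ rows of cells.

When we add up the cells, all edges cancel except the base segment $\{ba^p:p\in I\}$ and at most $2n+2$ edges in each row, together with the last interval $I_j$, which has length less than $2n$. So the sum of the cells is the base segment minus a path with the same endpoints and of length $O(\log|I|)$.

Now let $k$ be a large integer. The constants implicit in $O(\cdot)$ will not depend on $k$. Put
\[
L=\lceil\lambda^{3k}\rceil,\qquad b=yt^{-2k},\qquad H=H(b,[0,L]),
\]
and let $I_j$ denote the intervals belonging to $H$. All vertices of $H$ lie in $\Pi$. Let $P$ be the set of those of height at least $0$. By \eqref{eq:rows} we have $|P|=O(\lambda^k)$. The vertices of height $0$ are the points $ya^p$ with $p\in I_{2k}$, and $|I_{2k}|\ge\lambda^k-\kappa$.

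\begin{lemma}\label{lem:second}
If $k$ is large, there is an integer $i\in[0,L]$ such that no vertex of the half-disc $H'=H(ba^i,[-i,L-i])$ is within distance $c$ of $P$.
\end{lemma}

\begin{proof}
The vertices of $H'$ have the form $ba^it^ja^p$ with $0\le j\le O(k)$ and $|p|\le\lambda^{-j}L$. Such a vertex has height $j-2k$, so it can be within distance $c$ of $P$ only if $j\ge2k-c$. This leaves $O(\lambda^k)$ pairs $(j,p)$. For each of them the map $i\mapsto ba^it^ja^p$ is injective, because $A$ acts freely. The $c$-neighbourhood of $P$ has $O(\lambda^k)$ points. So only $O(\lambda^{2k})$ values of $i$ fail, out of more than $\lambda^{3k}$.
\end{proof}

Fix such an $H'$. It has the same base segment as $H$, so
\begin{equation}\label{eq:boundary}
\sum_{\sigma\in H}\sigma-\sum_{\sigma\in H'}\sigma=\Gamma
\end{equation}
for a closed path $\Gamma$ of length $O(k)$. For $j=1,2$ let $X_j$ be the smallest subtree of $\TT$ containing $\pi_j(\Gamma)$. By \eqref{eq:lip} it has $O(k)$ vertices. We can now prove the maximum principle.

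\begin{proposition}\label{prop:max}
Let $p\in\Z$ satisfy $[p,p+1]\subseteq I_{2k}$, and put $z=ya^p$. Then
\[
\dist(\pi_j(z),X_j)\le K(C+\rho)\qquad(j=1,2).
\]
\end{proposition}

\begin{proof}
We begin by defining a cochain that counts how often a path winds around $z$. Let $Z$ be the set of vertices of $H$ and $H'$. For $u\in P$ let $f(u)=1$ if $x(u)>p$, and $f(u)=0$ otherwise. For $u,u'\in Z$ put
\[
\theta(u,u')=\begin{cases}f(u')-f(u)&\text{if }u,u'\in P,\\0&\text{otherwise.}\end{cases}
\]
Evaluating $\theta$ on the endpoints of edges, we extend it linearly to $1$-chains with vertices in $Z$.

A cell on which $\theta$ is nonzero must have some, but not all, of its vertices in $P$. By Lemma~\ref{lem:second} it is then a cell of $H$ whose top side has height $0$. The top sides of these cells tile $I_{2k}$. Hence
\begin{equation}\label{eq:sigma0}
\theta(\sigma_0)=-1\quad\text{and}\quad\theta(\sigma)=0\text{ for all other cells $\sigma$ of $H$ and $H'$},
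\end{equation}
where $\sigma_0$ is the cell of $H$ whose top side contains the edge from $z$ to $za$.

We claim that if $u,u',u''\in Z$ are pairwise within distance $c$, and all are at distance more than $C$ from $z$, then
\begin{equation}\label{eq:cocycle}
\theta(u,u')+\theta(u',u'')+\theta(u'',u)=0.
\end{equation}
This is clear unless exactly two of the points lie in $P$, and $f$ takes different values on them. In that case we may name the points so that $u,u'\in P$, $u''\notin P$ and $x(u)\le p<x(u')$. By Lemma~\ref{lem:second}, $u''$ is a vertex of $H$, so it has negative height. Thus $u$ and $u'$ have heights in $[0,c]$, and Lemma~\ref{lem:straddle} gives $d(u,z)\le C$. This contradiction proves the claim.

By symmetry it suffices to treat $j=1$. Suppose that $\dist(\pi_1(z),X_1)>K(C+\rho)$. Let $v$ be the vertex of $X_1$ closest to $\pi_1(z)$, and let $B$ be the component of $\TT\setminus\{v\}$ that contains $\pi_1(z)$. Then $B$ is disjoint from $X_1$. Call a cell $\sigma(u)$ \emph{far} if $\pi_1(u)\in B$. Let $\omega$ be the part of the sum in \eqref{eq:boundary}, with its signs, that runs over the far cells. The cell $\sigma_0$ starts within distance $\rho$ of $z$, so it is far. By \eqref{eq:sigma0},
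\[
\theta(\omega)=-1.
\]

Consider an edge with nonzero coefficient in $\omega$. It lies on a far cell. By \eqref{eq:boundary} it also lies on $\Gamma$ or on a cell that is not far. So if $u$ is one of its endpoints, then $\pi_1(u)$ is within $K\rho$ of a vertex in $B$, and also within $K\rho$ of a vertex outside $B$. The geodesic between those two vertices contains $v$. Hence
\[
\dist(\pi_1(u),v)\le K\rho.
\]
It follows that $\dist(\pi_1(u),\pi_1(z))>KC$, and so $d(u,z)>C$.

The $1$-cycle $\omega$ is a sum of closed edge paths $\gamma$ contained in its support. For each of them, $\pi_1(\gamma)$ has diameter at most $2K\rho$. By Lemma~\ref{lem:triangulate}, $\theta(\gamma)$ is a sum of expressions $\theta(u,u')+\theta(u',u'')+\theta(u'',u)$, in which $u,u',u''$ are vertices of $\gamma$ that are pairwise within distance $c$. All of these vanish by \eqref{eq:cocycle}. So $\theta(\omega)=0$, a contradiction.
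\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number $K(C+\rho)$ does not depend on $k$, and the trees are $3$-regular. So the $K(C+\rho)$-neighbourhood of each $X_j$ has $O(k)$ vertices. A point of $\Omega$ is determined by its two coordinates. Hence Proposition~\ref{prop:max} confines the points $ya^p$ with $[p,p+1]\subseteq I_{2k}$ to a set of size $O(k^2)$. These points are distinct, and there are at least $\lambda^k-\kappa$ of them. This is impossible for large $k$.
\end{proof}

\begin{corollary}\label{cor:BS}
The group $\BS(m,n)$ embeds in $2V$ if and only if $|m|=|n|$.
\end{corollary}

\begin{proof}
The generator $a$ of $\BS(m,n)$ has infinite order, so the condition is necessary by Theorem~\ref{thm:main}. If $|m|=|n|$, then $\BS(m,n)$ embeds in $V$ by \cite{BMN}, and $V$ embeds in $2V$ by acting on the first coordinate.
\end{proof}

\section{The case of higher rank}\label{sec:rank}

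In this section we replace $\langle a\rangle$ by a free abelian group of any finite rank, and draw a consequence for solvable groups. The cases not covered by Theorem~\ref{thm:main} are three-dimensional or more. We treat them by asymptotic dimension, following the method of \cite{LBMB}.

\begin{theorem}\label{thm:commensurated}
Let $A\le2V$ be free abelian of finite rank, and let $t\in2V$ commensurate $A$. Then the automorphism $M$ of $A\otimes\Q$ induced by $t$ has finite order.
\end{theorem}

\begin{proof}
Suppose that $M$ has infinite order. We may replace $t$ by a power, and $A$ by $A\cap W$ for a subspace $W$ invariant under that power. We use this freedom to arrange condition $(*)$ of Proposition~\ref{prop:height}.

If all eigenvalues of $M$ are roots of unity, then a power of $M$ is unipotent and nontrivial. Take for $W$ a plane on which this power is a nontrivial Jordan block, and take $a$ in its fixed line. Otherwise, consider the nonzero subspaces that are invariant under a positive power of $M$, and on which that power has no root of unity as an eigenvalue. Take for $W$ one of least dimension. No proper nonzero subspace of $W$ is invariant under a positive power of $M$, so any nontrivial $a\in A\cap W$ will do.

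If $A$ now has rank $\nu=1$, we contradict Theorem~\ref{thm:main}. So let $\nu\ge2$. After squaring $t$ we may assume that $M$ lies on a one-parameter subgroup $(M^s)_{s\in\R}$ of $\GL(A\otimes\R)$. Let $\mathcal G$ be the Lie group $(A\otimes\R)\times\R$ with product
\[
(x,s)(x',s')=(x+M^{-s}x',s+s')
\]
and a left-invariant Riemannian metric. It is simply connected and solvable, so its asymptotic dimension is $\nu+1\ge3$ (see \cite{CarlssonGoldfarb}). The subset
\[
\Lambda=\{(M^{-k}b,k):k\in\Z,\ b\in A\}
\]
is cobounded, so it has the same asymptotic dimension. With $y$ as in Proposition~\ref{prop:height}, the map $\phi(M^{-k}b,k)=yt^kb$ is an injection of $\Lambda$ into $Y$.

We check that $\phi$ sends pairs at distance at most $r$ to pairs at bounded distance. Let $g=(M^{-k}b,k)$ and $g'=(M^{-k-j}b',k+j)$ be such a pair. Then $g^{-1}g'=(v,j)$, where $v=M^{-j}b'-b$. So $j$ is bounded, and $v$ is a bounded vector in the lattice $M^{-j}A+A$. Hence there are only finitely many possibilities for $(v,j)$. Write $b=b_0+b_1$, with $b_1\in A_{t^j}$ and $b_0$ in a fixed finite transversal. Then $\phi(g')=\phi(g)\,b^{-1}t^jb'$, and by \eqref{eq:commute}
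\[
b^{-1}t^jb'=b_0^{-1}\,t^j\,\bigl(M^j(v+b_0)\bigr).
\]
This takes only finitely many values, as required.

By \eqref{eq:lip}, $\phi$ is therefore an injection of $\Lambda$ into a product of two $3$-regular trees that sends pairs at distance at most $r$ to pairs at distance at most some $r'$. Such maps cannot lower asymptotic dimension (compare \cite{BST}). Indeed, the product is covered by three families of uniformly bounded sets, with distinct members of each family more than $r'$ apart. The preimages of these sets have uniformly bounded cardinality, so their $r$-connected components are uniformly bounded. Thus $\Lambda$ has asymptotic dimension at most $2$, a contradiction.
\end{proof}

Recall that a group has \emph{finite rank} if there is a bound on the number of generators needed for its finitely generated subgroups. Polycyclic groups have finite rank, and so do solvable subgroups of $\GL_n(\Q)$ that are finitely generated.

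\begin{corollary}\label{cor:solvable}
A finitely generated solvable group of finite rank that embeds in $2V$ is virtually abelian.
\end{corollary}

\begin{proof}
A finitely generated nilpotent group that is not virtually abelian contains the Heisenberg group $\Z^2\rtimes\Z$, which Theorem~\ref{thm:commensurated} excludes. So finitely generated nilpotent subgroups of $2V$ are virtually abelian.

Let $G\le2V$ be finitely generated and solvable of finite rank. Then $G$ has a nilpotent normal subgroup $N$ such that $G/N$ is virtually abelian \cite[Chapter~5]{LennoxRobinson}. Let $T$ be the torsion subgroup of $N$. By the first paragraph, the torsion-free nilpotent group $N/T$ is abelian, and $N$ has a free abelian subgroup $A$ that maps onto a lattice in the finite-dimensional space $(N/T)\otimes\Q$. For $g\in G$, the finitely generated nilpotent group $\langle A,g^{-1}Ag\rangle$ has the same Hirsch length as $A$. So $g$ commensurates $A$.

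By Theorem~\ref{thm:commensurated}, the image of $G$ in $\GL((N/T)\otimes\Q)$ is a finitely generated torsion linear group, and so it is finite. The kernel $G_0$ contains $N$ and centralises $N/T$. Thus $G_0/T$ is finitely generated and virtually nilpotent, and in particular finitely presented. So $T$ is the normal closure in $G_0$ of a finite set. Hence $T/[T,T]$ has finite exponent. It also has finite rank, so it is finite, and therefore the nilpotent group $T$ is finite. It follows that $G_0$ is virtually nilpotent, and so virtually abelian.
\end{proof}

\section{Dehn functions of subgroups of $2V$}\label{sec:dehn}

When there is a free orbit, the maximum principle can be applied to all closed paths at once.

\begin{theorem}\label{thm:dehn}
Let $G\le2V$ be finitely presented. Suppose that there is a point of $\CC^2$ near which no nontrivial element of $G$ is the identity. Then the Dehn function of $G$ is at most quadratic.
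\end{theorem}

\begin{proof}
Let $S$ be a finite symmetric generating set of $G$. By Lemma~\ref{lem:compact}, $G$ has a free orbit $Y\subseteq\Omega$, which we identify with its Cayley graph. Let $\gamma$ be a closed edge path of length $l$. A \emph{disc of mesh $r$} is a triangulated disc together with a map from its vertices to $Y$, such that adjacent vertices go to points with $d\le r$, and the boundary traces $\gamma$, possibly with repeated terms. Since $G$ is finitely presented, there is an $r$ such that every $\gamma$ bounds a disc of mesh $r$. It suffices to find a disc with $O(l^2)$ triangles and with mesh bounded independently of $\gamma$.

We use tracks in the sense of Dunwoody \cite{Dunwoody}. Given a disc of mesh $r$ and $j\in\{1,2\}$, map each of its edges to the geodesic in $\TT$ between the $\pi_j$-images of the endpoints. In each triangle, any edge of $\TT$ is traversed by two sides or by none. Join the two crossing points, using disjoint segments. The segments form disjoint arcs and circles, the \emph{$\pi_j$-tracks}, each labelled by an edge of $\TT$. The complementary regions are labelled by vertices of $\TT$, and the two sides of a track by the endpoints of its edge.

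Subdivide the disc so that the tracks are edge paths. Send each new vertex to the image of a vertex of the smallest old simplex containing it. The mesh is still at most $r$. Each track is now an $r$-path whose $\pi_j$-image stays within $Kr$ of its label.

Let $X$ be the smallest subtree containing $\pi_2(\gamma)$; it has $O(l)$ vertices. The $\pi_2$-tracks whose labels are not edges of $X$ are circles. Remove the interiors of the outermost such circles, and fill these circles using Lemma~\ref{lem:triangulate}. The new disc has mesh $r'$ depending only on $r$. All its vertices lie in the closures of regions labelled by vertices of $X$, so their $\pi_2$-images are within $Kr+1$ of $X$.

Now take the $\pi_1$-tracks of the new disc, and keep only the arcs. There are at most $Kl$ of them. Along each arc, $\pi_1$ stays within $Kr'$ of one edge and $\pi_2$ stays within $Kr+1$ of $X$. So the arc visits only $O(l)$ distinct points of $Y$. By erasing loops we replace it with an $r'$-path of length $O(l)$ that has the same endpoints and visits no new points.

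The arcs cut the disc into polygons, whose boundaries alternate between arcs and pieces of $\gamma$. Two consecutive pieces of $\gamma$ on a polygon lie on the same side of the arc between them, so they carry the same vertex label. Hence the boundary of each polygon has a $\pi_1$-image of bounded diameter, and this remains true after the arcs are shortened. By Lemma~\ref{lem:triangulate}, each shortened boundary can be triangulated with bounded mesh and with no more triangles than its length. These lengths sum to $O(l)+2Kl\cdot O(l)=O(l^2)$. Gluing the triangulated polygons together gives the required disc.
\end{proof}

\end{document}
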